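\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KX}{K\mathcal{X}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hilb}{\mathbf{Hilb}_{c}(\C)}
\newcommand{\dc}{\partial^{\mathrm{cone}}}
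\newcommand{\eps}{\varepsilon}

\title{Transfers and the $L^{2}$-index theorem beyond finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $L^{2}$-index theorem in coarse topological $K$-homology for uniform coverings of finite genus and arbitrary coefficient $C^{*}$-categories with a continuous trace. We show that it holds for all cobounded uniform $G$-coverings if and only if $G$ is torsion-free. In our counterexamples the transfer is even an equivalence. We also give necessary and sufficient conditions for the existence and the invertibility of the transfer along branched coarse coverings of bounded geometry.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the range of validity of Atiyah's $L^{2}$-index theorem in coarse homotopy theory, and of the transfers which enter its formulation.

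We start from the classical situation. An elliptic operator on a closed manifold $Y$ lifts to every $G$-covering $X$ of $Y$. If the index of the lift is measured by the von Neumann dimension, then it equals the index downstairs \cite{At}. Bunke \cite{Bu} has found a version of this theorem without differential operators. There $f:X\to Y$ is a uniform $G$-covering, and symbols are replaced by classes in the coarse $K$-homology of the cone $\cO^{\infty}(Y)$ with coefficients in a $C^{*}$-category $\bC$ with a trace $\tau$. The index is the cone boundary, and lifting is a transfer map. The assertion is the equality
\begin{equation}\label{main}
\tau^{K,G}_{X}\circ\dc\circ\tr_{\cO^{\infty}(f)}=f^{*}\circ\tau^{K}_{Y}\circ\dc
\end{equation}
of homomorphisms on $\pi_{1}\KX_{\bC}(\cO^{\infty}(Y))$. The traces are only defined under a boundedness condition on the coarse components, see Assumption \ref{bounded}. In addition, the topological $L^{2}$-index theorem \cite[Thm.~11.3]{Bu} requires:
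\begin{enumerate}
\item[(a)] The motive of $Y$ belongs to the localizing subcategory generated by the point.
\item[(b)] $Y$ has finite asymptotic dimension, finite uniform topological dimension, and a countably generated uniform structure.
\item[(c)] Topological $K$-theory has a trace-preserving algebraic approximation for the given coefficients. In \cite{Bu} one is constructed for $\bC=\Hilb$.
\end{enumerate}
It is natural to ask whether all three conditions can be dropped. We answer this question as follows.

In Theorem \ref{l2} we prove \eqref{main} for every $\bC$ with a continuous trace and every covering of \emph{finite genus}. This means that $f$ can be trivialized over the members of a finite uniform partition of unity. Conditions (a) and (c) disappear, and finite genus follows from finite uniform topological dimension alone. It also holds whenever $Y$ is compact, of whatever dimension. Finally, it is automatic if $G$ is torsion-free and $f$ is \emph{cobounded}, i.e., if $X$ is covered by the translates of a coarsely bounded set. An example of a cobounded covering is a uniform covering of a bounded metric space by a metric space on which $G$ acts isometrically and with bounded fundamental domain.

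In general some condition must remain. For every group $G$ with a non-trivial finite subgroup $H$ we construct in Theorem \ref{counter} a cobounded covering whose cone transfer is an equivalence, and a class on which the left side of \eqref{main} is $1/|H|$ and the right side is $1$. Hence \emph{the $L^{2}$-index theorem holds for all cobounded uniform $G$-coverings if and only if $G$ is torsion-free}. We do not claim that finite genus is necessary for an individual covering.

We next turn to transfers for branched coarse coverings. In \cite[Sec.~8]{Bu} the transfer is shown to exist if the source has finite asymptotic dimension, and to be an equivalence if the target has. For coverings of bounded geometry, Theorem \ref{criterion} replaces both conditions by necessary and sufficient ones. For a box space of $G$ it follows that the transfer exists if and only if $G$ is exact, and that it is an equivalence if and only if $G$ is amenable. The sufficiency of exactness is known from the work of Willett and Yu \cite[Lem.~3.12]{WY} on operator norm localization together with \cite{Sa}; see \cite{AF} for a recent variant. We have not found the converse in the literature.

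Let us explain the origin of the methods. For closed manifolds, $L^{2}$-index theorems with $C^{*}$-algebra coefficients are due to Schick \cite{Sc}, and a topological proof of Atiyah's theorem is due to Chatterji and Mislin \cite{CM}. Closest to our argument is the work of Antonini, Azzali and Skandalis \cite{AAS}. They show that the group trace is an idempotent in equivariant $KK$-theory with real coefficients which acts as the identity on free and proper algebras. For compact metrizable $Y$ this gives the counterpart of \eqref{main} in Kasparov's model of $K$-homology. We combine their idempotence with the classical fact that $n$-fold products vanish on a fibration of genus $n$ \cite{Schw}. An explicit Koszul operator then yields an identity for a single almost-projection (Proposition \ref{local}), and no comparison with algebraic $K$-theory is needed. Our counterexample is modelled on the Bott--Dirac operator of Higson, Kasparov and Trout \cite{HKT}. That growing dimension can destroy a coarse index theorem was first seen in Yu's example of a union of spheres \cite{Yu}.

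The sections are arranged as follows. Section \ref{s2} reduces the existence of transfers to a norm estimate. Section \ref{s3} introduces the genus, and Section \ref{s4} proves the $L^{2}$-index theorem. Section \ref{s5} contains the counterexample. Section \ref{s6} treats coverings of bounded geometry and only depends on Section \ref{s2}.

\section{Transfers and norm estimates}\label{s2}

In this section we describe the transfer by a cocycle and reduce its existence to an estimate for finite matrices. We use the definitions and the notation of \cite{Bu}. The coefficient category $\bC$ has the trivial $G$-action, all AV-sums, and an idempotent complete multiplier category. All tensor products of $C^{*}$-algebras are minimal.

An object of $\bV_{\bC}(Y)$ is a sum $M=\bigoplus_{y}M(y)$ of unital objects with locally finite support. Morphisms are norm limits of bounded matrices $a=(a_{y',y})$ supported on coarse entourages. A controlled matrix is bounded precisely if its finite compressions are uniformly bounded, and its norm is the supremum of their norms. Functions on $Y$, such as indicator functions $1_{B}$, act as diagonal matrices. If $\cZ$ is a big family, then the class of $a$ in the quotient $\bV_{\bC}(Y,\cZ)$ has norm $\inf_{Z\in\cZ}\|1_{Z^{c}}a1_{Z^{c}}\|$. We call $M$ \emph{finite} if its support is finite. Then $A_{M}:=\End_{\bC}(M)$ is a unital $C^{*}$-algebra.

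Let $(f:X\to Y,\cZ)$ be a branched coarse $G$-covering with connection $P$. After removing a member of $\cZ$ we can assume that $G$ acts freely and transitively on all fibres. We choose a set-theoretic section $s$. Whenever the parallel transport from $y$ to $y'$ is defined, we write the image of $s(y)$ as $c(y',y)^{-1}s(y')$ with $c(y',y)$ in $G$. For every coarse entourage $V$ the relation
\begin{equation}\label{cocycle}
c(y'',y)=c(y'',y')\,c(y',y)
\end{equation}
holds for pairwise $V$-close points outside a sufficiently large member of $\cZ$. Let $\rho$ be the right regular representation, which we use to define $C^{*}_{r}(G)$. In the coordinates given by $s$, the transfer of \cite[Sec.~6]{Bu} sends $M$ to $M\otimes\ell^{2}(G):=\bigoplus_{G}M$ and a controlled matrix $a$ to its \emph{lift}
\begin{equation}\label{lift}
\tilde a:=\big(a_{y',y}\otimes\rho(c(y',y))\big)_{y',y}\ .
\end{equation}
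By \eqref{cocycle} this preserves products and adjoints modulo $\cZ$. If $M$ is finite, then $\tilde a$ lies in $A_{M}\otimes C^{*}_{r}(G)$, and its norm is the norm of this algebra.

We say that \emph{the transfer exists} if \eqref{lift} extends to a functor of $C^{*}$-categories
$$\tr_{f}:\bV_{\bC}(Y,\cZ)\to\bV^{G}_{\bC}(X,f^{-1}(\cZ))\ .$$
We say that $f$ \emph{lifts bounded sets} if every bounded subset of $Y$ is the image of a bounded subset of $X$. The next lemma isolates what is used in \cite[Secs.~7, 8]{Bu}.

\begin{lem}\label{extend}
Assume that there is a constant $C$ with the following property. For every coarse entourage $V$ there is $Z$ in $\cZ$ such that
\begin{equation}\label{up}
\|\tilde a\|\le C\|a\|
\end{equation}
for all $V$-controlled endomorphisms $a$ of finite objects supported on $Z^{c}$. Then the transfer exists. If in the same sense also
\begin{equation}\label{down}
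\|a\|\le C\|\tilde a\|\ ,
\end{equation}
then it is fully faithful. If moreover $f$ lifts bounded sets, then it is an equivalence.
\end{lem}
\begin{proof}
By forming direct sums we reduce to endomorphisms. Let $a$ be $V$-controlled and cut down to $Z^{c}$. Every finite compression of $\tilde a$ is a compression of the lift of a finite compression of $a$. Hence $\tilde a$ is bounded and satisfies \eqref{up}. The estimate passes to the quotients, so the transfer extends by continuity.

Modulo $f^{-1}(\cZ)$, an invariant controlled endomorphism of $M\otimes\ell^{2}(G)$ is supported on $P$. It is therefore the lift of a controlled matrix, and this matrix is bounded by \eqref{down}. So on morphism spaces the transfer is bounded below and has dense image.

Finally, an equivariant object $N$ is unitarily isomorphic to the lift of $\bigoplus_{y}N(s(y))$. This sum is locally finite if $f$ lifts bounded sets.
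\end{proof}

Now let $f:X\to Y$ be a uniform $G$-covering \cite[Sec.~3]{Bu}. Its connection $P$ is both a uniform and a coarse entourage. We fix a symmetric uniform entourage $U_{0}$ of $Y$ so small that the parallel transport is defined on $U_{0}$ and that \eqref{cocycle} holds for pairwise $U_{0}$-close points. The map $\cO^{\infty}(f)$ is a branched coarse $G$-covering relative to $\cO^{-}(Y)$ by \cite[Cor.~3.12]{Bu}, and its cocycle is pulled back from $Y$. Its transfer induces the cone transfer of \cite[Def.~5.6]{Bu}.

\begin{kor}\label{conetr}
If \eqref{up} and \eqref{down} hold for all $U$-controlled endomorphisms of finite objects on $Y$, for a single uniform entourage $U\subseteq U_{0}$, then the cone transfer exists. It is an equivalence if $f$ lifts bounded sets.
\end{kor}
\begin{proof}
Outside a member of $\cO^{-}(Y)$, any coarse entourage of the cone projects into $U$. We push finite objects forward to $Y$ and apply Lemma \ref{extend}.
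\end{proof}

\section{Coverings of finite genus}\label{s3}

In this section we introduce a uniform version of the Schwarz genus \cite{Schw} and provide examples. Let $f:X\to Y$ be a uniform $G$-covering.

\begin{ddd}\label{genus}
We say that $f$ has genus $\le n$ if there are uniformly continuous functions $\psi_{1},\dots,\psi_{n}:Y\to[0,1]$ with $\sum_{l}\psi_{l}^{2}=1$, maps $h_{1},\dots,h_{n}:Y\to G$, and a uniform entourage $U\subseteq U_{0}$ such that
$$c(y',y)=h_{l}(y')h_{l}(y)^{-1}$$
whenever $(y',y)\in U$ and $\psi_{l}(y),\psi_{l}(y')>0$.
\end{ddd}

The equation says that the section $y\mapsto h_{l}(y)^{-1}s(y)$ over $\{\psi_{l}>0\}$ is parallel at scale $U$. After shrinking $U$ we will always assume that it is symmetric and that
\begin{equation}\label{osc}
|\psi_{l}(y')-\psi_{l}(y)|\le\frac{1}{40n}\qquad\text{for all $l$ and all $(y',y)$ in $U$.}
\end{equation}

\begin{ddd}
We call $f$ cobounded if $X=GB$ for a subset $B$ such that $B\times B$ is a coarse entourage.
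\end{ddd}

In this case $B$ and $Y$ are bounded, so $f$ lifts bounded sets.

\begin{prop}\label{examples}
The covering $f$ has finite genus in each of the following cases:
\begin{enumerate}
\item $Y$ has a covering of finite multiplicity by $U_{0}$-bounded sets which has a uniform Lebesgue entourage. In particular this applies if $Y$ has finite uniform topological dimension, or if $Y$ is totally bounded.
\item $G$ is torsion-free and $f$ is cobounded.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a uniformly continuous pseudometric $d$ on $Y$ with $\{d<1\}\subseteq U_{0}$. Set $\tilde d(x,x'):=d(f(x),f(x'))$ if this number is less than $1$ and $x'$ is the parallel transport of $x$. Otherwise set $\tilde d(x,x'):=1$. By \eqref{cocycle} this is an invariant pseudometric on $X$.

Given non-empty subsets $(B_{j})_{j\in J}$ of $X$ whose translates cover $X$, we define
$$\phi:X\to\ell^{\infty}(G\times J)\ ,\qquad \phi(x)(g,j):=1-\tilde d(x,gB_{j})\ .$$
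This map is equivariant and $1$-Lipschitz, and $\max\phi(x)=1$. We claim that the choices can be made such that for some $n$ and all $x$:
\begin{itemize}
\item[$(*)$] The support of $\phi(x)$ has at most $n$ elements, and each of its non-empty subsets has trivial stabilizer in $G$.
\end{itemize}

In the first case let $(W_{j})_{j\in J}$ be the covering and $n$ its multiplicity. We choose $d$ such that every open ball of radius $1$ lies in some $W_{j}$. Parallel transport from a base point gives a parallel section $s_{j}$ over $W_{j}$. Let $B_{j}$ be the image under $s_{j}$ of the set of points whose open $1$-ball lies in $W_{j}$, discarding empty sets. If $\phi(x)(g,j)>0$, then $f(x)\in W_{j}$ and $x=gs_{j}(f(x))$. So at most $n$ indices $j$ occur, each with exactly one $g$. This gives $(*)$.

In the second case we take the single set $B$. Fix $b$ in $B$ and an invariant coarse entourage $W$ containing $B\times B$. If $x\in B$ and $\phi(x)(g)>0$, then $gb$ belongs to the bounded set $W[P[B]]$. Since the fibres are locally finite, this leaves finitely many $g$, independently of $x$. Equivariance now bounds the size of all supports. The stabilizer of a non-empty finite subset of $G$ is finite and hence trivial. This again gives $(*)$.

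We finish with the usual rearrangement argument. Let $\phi^{(1)}\ge\phi^{(2)}\ge\dots$ be the values of $\phi$ in decreasing order, continued by zeros. These are invariant $1$-Lipschitz functions. Hence $\theta_{l}:=\phi^{(l)}-\phi^{(l+1)}$ is a uniformly continuous function on $Y$, and $\sum_{l=1}^{n}\theta_{l}=1$. If $\theta_{l}(f(x))>1/2n$, then the set $S_{l}(x)$ of positions of the $l$ largest values is a well-defined subset of the support. It depends equivariantly on $x$ and does not change if $x$ moves by at most $1/4n$.

Choose a representative in every $G$-orbit of finite subsets of $G\times J$. By $(*)$, each fibre over $\{\theta_{l}>1/2n\}$ contains exactly one point $x$ for which $S_{l}(x)$ is a representative. These points form a section which is parallel at scale $\{d\le1/4n\}$. The functions $\max(\theta_{l}-1/2n,0)$ have sum at least $1/2$. Normalizing them in $\ell^{2}$ gives the required $\psi_{l}$.
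\end{proof}

\begin{theorem}\label{genustr}
If $f$ has finite genus, then \eqref{up} and \eqref{down} hold at a uniform scale. Hence the cone transfer exists, and it is an equivalence if $f$ lifts bounded sets.
\end{theorem}
\begin{proof}
Partition $Y$ into sets $Y_{1},\dots,Y_{n}$ with $\psi_{l}\ge n^{-1/2}$ on $Y_{l}$. Let $a$ be $U$-controlled. By \eqref{osc} the matrix $a1_{Y_{l}}$ is supported on $\{\psi_{l}>0\}$. Its lift is therefore conjugate to $a1_{Y_{l}}\otimes1$ by the diagonal unitary with entries $\rho(h_{l}(y))$. Thus $\|\tilde a1_{Y_{l}}\|=\|a1_{Y_{l}}\|$. For $b=a$ and $b=\tilde a$ we have
$$\max_{l}\|b1_{Y_{l}}\|^{2}\le\|b\|^{2}=\Big\|\sum_{l}b1_{Y_{l}}b^{*}\Big\|\le n\max_{l}\|b1_{Y_{l}}\|^{2}\ .$$
So Corollary \ref{conetr} applies with $C=\sqrt n$.
\end{proof}

\section{The topological $L^{2}$-index theorem}\label{s4}

In this section we prove \eqref{main}. Let $\tau$ be a continuous trace on $\bC$ whose domain contains the unital objects, as in \cite[Sec.~9]{Bu}. It need not be positive. Let $\tau_{e}$ denote the canonical trace of a reduced group $C^{*}$-algebra. For a finite object $M$, the trace which \cite{Bu} assigns to invariant endomorphisms of $M\otimes\ell^{2}(G)$ is the restriction of the bounded trace $\tau\otimes\tau_{e}$ of $A_{M}\otimes C^{*}_{r}(G)$.

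We call a selfadjoint element $a$ an \emph{almost-projection} if its spectrum lies within $1/4$ of $\{0,1\}$. Its spectral projection $\chi(a)$ for $(1/2,\infty)$ then satisfies $\|\chi(a)-a\|\le1/4$. We will use that projections at distance less than $1$ are equivalent. We also need a standard commutator estimate.

\begin{lem}\label{comm}
Let $a$ be a finite matrix, $\psi$ a real function and $\delta>0$. If $|\psi(y')-\psi(y)|\le\delta$ whenever $a_{y',y}\ne0$, then $\|[a,\psi]\|\le3\delta\|a\|$.
\end{lem}
\begin{proof}
Write $\psi=\delta k+r$ with $k$ integer-valued and $0\le r<\delta$. Then $\|[a,r]\|\le\delta\|a\|$. Furthermore $[k,a]=a_{1}-a_{-1}$, where $a_{\pm1}:=\sum_{j}1_{\{k=j\pm1\}}a1_{\{k=j\}}$ has norm at most $\|a\|$.
\end{proof}

The following is the core of the argument. We assume that $f$ has genus $\le n$ and take $U$ as in Definition \ref{genus} and \eqref{osc}.

\begin{prop}\label{local}
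Let $a$ be a $U$-controlled endomorphism of a finite object $M$ on $Y$. If $a$ and $\tilde a$ are almost-projections, then
$$(\tau\otimes\tau_{e})(\chi(\tilde a))=\tau(\chi(a))\ .$$
\end{prop}
\begin{proof}
For $S\subseteq\{1,\dots,n\}$ let $\iota_{S}:G\to G^{n}$ place $g$ in the slots belonging to $S$ and $e$ in the others. Set
$$a^{S}:=\big(a_{y',y}\otimes\rho(\iota_{S}(c(y',y)))\big)_{y',y}\ \in A_{M}\otimes C^{*}_{r}(G^{n})\ .$$
Then $a^{\emptyset}=a\otimes1$. For $S\ne\emptyset$ the homomorphism $\iota_{S}$ is injective. It therefore induces a trace-preserving embedding of reduced group $C^{*}$-algebras, and this embedding sends $\tilde a$ to $a^{S}$. So all $a^{S}$ are almost-projections, and
\begin{equation}\label{fell}
(\tau\otimes\tau_{e})(\chi(a^{S}))=\begin{cases}\tau(\chi(a))&S=\emptyset\\(\tau\otimes\tau_{e})(\chi(\tilde a))&S\ne\emptyset\ .\end{cases}
\end{equation}

Let $u_{l}$ be the diagonal unitary with entries $\rho(\iota_{\{l\}}(h_{l}(y)))$ and put $w_{l}:=\psi_{l}u_{l}$. All the elements $w_{l}$ and $w_{m}^{*}$ commute with each other, and $w_{l}^{*}w_{l}=\psi_{l}^{2}$. Let $p_{l}$ be the indicator function of $\{\psi_{l}>0\}$. For $l\notin S$ we have
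$$a^{S\cup\{l\}}w_{l}-w_{l}a^{S}=p_{l}u_{l}[a^{S},\psi_{l}]+(1-p_{l})[a^{S\cup\{l\}},\psi_{l}]u_{l}\ .$$
Indeed, at an entry with $\psi_{l}(y),\psi_{l}(y')>0$ this is the relation $c(y',y)h_{l}(y)=h_{l}(y')$. At every other entry one of the two values of $\psi_{l}$ vanishes and the equality is immediate. Lemma \ref{comm} and \eqref{osc} give
\begin{equation}\label{inter}
\|a^{S\cup\{l\}}w_{l}-w_{l}a^{S}\|\le2\cdot\frac{3}{40n}\cdot\frac54=\frac{3}{16n}\ .
\end{equation}

The exterior algebra $\Lambda\C^{n}$ has a basis indexed by the sets $S$. Let $\epsilon_{l}$ be the exterior multiplication by the $l$th basis vector of $\C^{n}$. In $A_{M}\otimes C^{*}_{r}(G^{n})\otimes\End(\Lambda\C^{n})$ we consider
$$\mathbf a:=\bigoplus_{S}a^{S}\ ,\qquad D:=\sum_{l=1}^{n}(w_{l}\otimes\epsilon_{l}+w_{l}^{*}\otimes\epsilon_{l}^{*})\ .$$
The anticommutation relations give $D^{2}=\sum_{l}\psi_{l}^{2}=1$. So $D$ is a selfadjoint unitary which exchanges even and odd degrees. The commutator of $\mathbf a$ with $w_{l}\otimes\epsilon_{l}$ is, up to signs, the direct sum of the operators in \eqref{inter}. Hence $\|[\mathbf a,D]\|\le3/8$ and
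$$\|D\chi(\mathbf a)D-\chi(\mathbf a)\|\le\tfrac14+\tfrac38+\tfrac14<1\ .$$
Restricting to even degrees, we see that $\bigoplus_{|S|\text{ odd}}\chi(a^{S})$ and $\bigoplus_{|S|\text{ even}}\chi(a^{S})$ are equivalent. Thus
$$\sum_{S}(-1)^{|S|}(\tau\otimes\tau_{e})(\chi(a^{S}))=0\ .$$
Since $\sum_{S\ne\emptyset}(-1)^{|S|}=-1$, the assertion follows from \eqref{fell}.
\end{proof}

We next make the cone boundary explicit. Consider the subspace $\cO(Y)=[0,\infty)\times Y$ of the cone with the big family of slabs $[0,r]\times Y$. By excision and flasqueness, $\KX_{\bC}(\cO^{\infty}(Y))$ is the relative homology of this pair. The cone boundary is the boundary map of the pair, followed by the projection of the slabs to $Y$ \cite{BE}. Its overall sign is irrelevant for \eqref{main}.

For an object $M$ on $\cO(Y)$ let $A$ be its endomorphism algebra and $\Pi_{r}:=1_{[r,\infty)\times Y}$. Let $I$ be the closed ideal with approximate unit $(1-\Pi_{r})_{r}$. We write $\bar w$ for the class of $w$ in $A/I$. The quotient category is additive and $K$-theory preserves filtered colimits. Hence every class in $\pi_{1}\KX_{\bC}(\cO^{\infty}(Y))$ is represented by a unitary in $A/I$ for some $M$, and $\dc$ is given by the index map $K_{1}(A/I)\to K_{0}(I)$. This discussion and the next lemma apply equally to invariant operators on $\cO(X)$.

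\begin{lem}\label{index}
Assume that $w$ in $A$ changes the cone coordinate by at most $1$, and that $\|\bar w^{*}\bar w-1\|$ and $\|\bar w\bar w^{*}-1\|$ are less than $1/12$. Set $E_{r}:=\Pi_{r-1}-\Pi_{r+1}$. For large $r$ the element $q_{r}:=E_{r}w\Pi_{r}w^{*}E_{r}$ is an almost-projection, and
$$\dc[\bar w]=[\chi(q_{r})]-[\Pi_{r}-\Pi_{r+1}]\ .$$
\end{lem}
\begin{proof}
For large $r$ both $\Pi_{r}w^{*}w\Pi_{r}-\Pi_{r}$ and $(ww^{*}-1)\Pi_{r+1}$ have norm at most $1/12$. The polar part $v$ of $w\Pi_{r}$ then belongs to $A$. It satisfies $v^{*}v=\Pi_{r}$ and $\|vv^{*}-w\Pi_{r}w^{*}\|\le1/12$. Since $\bar v$ is the unitary part of $\bar w$, the index is $[1-\Pi_{r}]-[1-vv^{*}]$.

Put $z:=w\Pi_{r}w^{*}-\Pi_{r+1}$. The propagation bound gives $z=\Pi_{r-1}z\Pi_{r-1}$ and $z\Pi_{r+1}=(ww^{*}-1)\Pi_{r+1}$. Hence $z-q_{r}=z\Pi_{r+1}+\Pi_{r+1}zE_{r}$ has norm at most $2/12$, and so
$$\|vv^{*}-(q_{r}+\Pi_{r+1})\|\le1/4\ .$$
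It follows that $q_{r}$ is an almost-projection. The projections $1-vv^{*}$ and $1-\Pi_{r+1}-\chi(q_{r})$ of $I$ have distance at most $1/2$ and therefore the same class.
\end{proof}

\begin{ass}\label{bounded}
Every coarse component $Y_{i}$ of $Y$ is bounded, and $f^{-1}(Y_{i})$ is a single coarse $G$-component which is $G$-bounded.
\end{ass}

\begin{rem}
This is the condition on components of \cite[Thm.~11.3]{Bu}, together with the requirement from \cite[Prop.~10.9]{Bu} that the components of $X$ and $Y$ correspond. Without the latter the two sides of \eqref{main} measure different things, already for the identity map from two coarsely disjoint points to two coarsely connected points. Cobounded coverings satisfy Assumption \ref{bounded}.
\end{rem}

\begin{theorem}[Topological $L^{2}$-index theorem]\label{l2}
Let $f:X\to Y$ be a uniform $G$-covering of finite genus which satisfies Assumption \ref{bounded}. For every coefficient category $\bC$ with a continuous trace defined on its unital objects, the cone transfer exists and
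$$\tau^{K,G}_{X}\circ\dc\circ\tr_{\cO^{\infty}(f)}=f^{*}\circ\tau^{K}_{Y}\circ\dc:\ \pi_{1}\KX_{\bC}(\cO^{\infty}(Y))\to\prod_{\pi_{0}^{\mathrm{crs}}(X)/G}\C\ .$$
\end{theorem}
\begin{proof}
The transfer exists by Theorem \ref{genustr}. Represent a class $u$ by a unitary in $A/I$ and approximate this unitary by the class of a controlled $w$. Then $u=[\bar w]$, and we can arrange the two bounds in Lemma \ref{index}. Choose a symmetric uniform entourage $U'$ with $U'\circ U'\subseteq U$. After replacing $w$ by $\Pi_{r_{0}}w\Pi_{r_{0}}$ for large $r_{0}$, it changes the cone coordinate by at most $1$ and is $U'$-controlled in the $Y$-direction.

The lift $\tilde w$ represents the transfer of $u$. It satisfies the assumptions of Lemma \ref{index} as well, since functors of $C^{*}$-categories are contractive. By \eqref{cocycle} we have $\tilde q_{r}=E_{r}\tilde w\Pi_{r}\tilde w^{*}E_{r}$. Fix $r$ such that the lemma applies to both $w$ and $\tilde w$.

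The operator $q_{r}$ preserves the coarse components of $Y$. Since $[r-1,r+1)\times Y_{i}$ is bounded, the block $q_{r,i}$ over $Y_{i}$ is a $U$-controlled endomorphism of a finite object. Let $t_{i}$ be the trace of the corresponding block of $\Pi_{r}-\Pi_{r+1}$. The lift of this diagonal projection has the same trace. By Lemma \ref{index}, the $i$th components of the left and the right side of \eqref{main} take on $u$ the values
\begin{equation}\label{values}
(\tau\otimes\tau_{e})(\chi(\tilde q_{r,i}))-t_{i}\qquad\text{and}\qquad\tau(\chi(q_{r,i}))-t_{i}\ .
\end{equation}
They are equal by Proposition \ref{local}.
\end{proof}

For later use note that the derivation of \eqref{values} needs only the norm estimates of Corollary \ref{conetr}, and not the finiteness of the genus.

\section{A counterexample for groups with torsion}\label{s5}

The goal of this section is the following result. Let $G$ be a group with a non-trivial finite subgroup $H$.

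\begin{theorem}\label{counter}
There is a cobounded uniform $G$-covering of a countable metrizable space $Y$ with the following properties:
\begin{enumerate}
\item The cone transfer exists and is an equivalence for every $\bC$.
\item For $\bC=\Hilb$ with its standard trace there is $u$ in $\pi_{1}\KX(\cO^{\infty}(Y))$ with
$$\tau^{K}_{Y}(\dc u)=1\ ,\qquad\tau^{K,G}_{X}(\dc\tr_{\cO^{\infty}(f)}u)=\frac{1}{|H|}\ .$$
\end{enumerate}
\end{theorem}

Together with Proposition \ref{examples} and Theorem \ref{l2} this gives:

\begin{kor}
The following assertions on a group $G$ are equivalent:
\begin{enumerate}
\item $G$ is torsion-free.
\item For every cobounded uniform $G$-covering and all coefficients as in Theorem \ref{l2}, the cone transfer is an equivalence and \eqref{main} holds.
\item For $\bC=\Hilb$, equation \eqref{main} holds for every cobounded uniform $G$-covering whose cone transfer is an equivalence.
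\end{enumerate}
\end{kor}

We first treat the case $G=H$.

\begin{constr}
A \emph{word} is a finite subset $x$ of $\{1,2,\dots\}\times H$ which contains at most one point $(i,h)$ for each $i$. In this case $h$ is the letter at place $i$. If there is no such point, then the place is blank. We set $d(x,x'):=|x\triangle x'|$. The group $H$ acts by left multiplication on the letters, and
\begin{equation}\label{disp}
d(x,hx)=2|x|\qquad\text{for }h\ne e\ .
\end{equation}
Let $X$ be the set of non-empty words, i.e., of simplices of Milnor's join $H*H*\cdots$. We equip it with the maximal coarse structure, the maximal bornology, and the uniform structure with base
$$U_{\eps}:=\{(x',x)\mid d(x',x)\le\eps\min(|x|,|x'|)^{1/2}\}\ ,\qquad0<\eps\le1/2\ .$$
The sizes of $U_{\eps}$-close words differ by a factor of at most $1+\eps$. This implies $U_{\eps/4}\circ U_{\eps/4}\subseteq U_{\eps}$, so we do obtain a uniform structure. It is separated and countably generated, hence metrizable.

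Let $f:X\to Y:=X/H$ be the projection. We give $Y$ the maximal coarse structure and bornology and the uniform base $f(U_{\eps})$. By \eqref{disp} a word is $U_{1/2}$-close to at most one point of each orbit. It follows that $f$ is a cobounded uniform $H$-covering with connection $U_{1/2}$.
\end{constr}

We say that a matrix indexed by words has \emph{width} $\le k$ if its entries vanish for $d(x',x)>k$.

\begin{prop}\label{bound}
Let $\eps:=1/(20\sqrt{|H|})$. Every $f(U_{\eps})$-controlled endomorphism $a$ of a finite object satisfies $\|a\|\le\|\tilde a\|\le6\sqrt{|H|}\,\|a\|$.
\end{prop}
\begin{proof}
Using a faithful representation of $A_{M}$ we let $a$ act on a Hilbert space $L=\bigoplus_{y}L_{y}$ and $\tilde a$ on $\tilde L=\bigoplus_{x}L_{f(x)}$. Summation over the fibres is a map $J:\tilde L\to L$ with $JJ^{*}=|H|$ and $J\tilde a=aJ$. Thus $a$ is unitarily equivalent to the restriction of $\tilde a$ to the $H$-invariant vectors. This gives the first inequality.

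Let $1_{j}$ be the indicator function of $\{2^{j}\le|x|<2^{j+1}\}$, considered on $Y$. Then $a$ is the sum of the three matrices $\sum_{j}1_{j+i}a1_{j}$ with $i=-1,0,1$. It therefore suffices to show $\|\tilde a\|\le2\sqrt{|H|}\|a\|$ when $a$ is a single block $1_{j+i}a1_{j}$. Put $N:=\max(1,2^{j-1})$. We can then assume that all words involved have size at least $N$, and that $b:=\tilde a$ has width $\le k$ with $k^{2}\le4\eps^{2}N$.

For $t$ in $[0,1]$ the kernel $t^{d(x',x)}$ is a product of kernels $\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$ and hence positive definite. So entrywise multiplication by it is a contraction $\Theta_{t}$. If $b'$ has width $\le m$, then $t\mapsto\Theta_{t}(b')$ is a polynomial of degree $\le m$ with $\Theta_{1}(b')=b'$. Markov's inequality states that a polynomial $p$ of degree $\le m$ satisfies $\sup_{[0,1]}|p'|\le2m^{2}\sup_{[0,1]}|p|$. Applied to matrix coefficients it gives
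\begin{equation}\label{markov}
\|\Theta_{t}(b')-b'\|\le2m^{2}(1-t)\|b'\|\ .
\end{equation}

We take $t:=1-1/N$ and unit vectors $\xi(x)$ with $\langle\xi(x'),\xi(x)\rangle=t^{d(x',x)}$. Let $R$ be the isometry which tensors the summand of $\tilde L$ at $x$ with $\xi(x)$. Then $\Theta_{t}(b')=R^{*}(b'\otimes1)R$. The operator $\Delta:=(b\otimes1)R-Rb$ satisfies
$$\Delta^{*}\Delta=\Theta_{t}(b^{*}b)-\Theta_{t}(b^{*})b-b^{*}\Theta_{t}(b)+b^{*}b\ .$$
By \eqref{markov} we get $\|\Delta\|^{2}\le12k^{2}N^{-1}\|b\|^{2}\le(7\eps\|b\|)^{2}$.

Set $T:=(J\otimes1)R$. Over each point of $Y$ the operator $T^{*}T$ is the Gram matrix of the vectors $\xi(x)$ in the fibre. By \eqref{disp} all its off-diagonal entries are equal to $t^{2|x|}$, which is less than $1/4$. Hence $T^{*}T\ge3/4$. From $Tb=(a\otimes1)T-(J\otimes1)\Delta$ we conclude
$$\tfrac{\sqrt3}{2}\|b\|\le\sqrt{|H|}\,\|a\|+\tfrac{7}{20}\|b\|\ .$$
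This implies $\|b\|\le2\sqrt{|H|}\|a\|$.
\end{proof}

By Corollary \ref{conetr} the cone transfer is an equivalence. It remains to find the class $u$. The idea is to take tensor powers of a complex whose index is the trivial representation of $H$, and to observe that their index is carried by long words.

\begin{constr}
Let $\Omega$ be the normalized constant function in $\ell^{2}(H)$ and $\ell^{2}_{0}(H)$ its orthogonal complement. We consider the graded space $\mathfrak h:=\ell^{2}(H)\oplus\ell^{2}_{0}(H)$ with even first summand. Let $\omega$ be the projection onto the even vector $\Omega$. The operator $b(v,v'):=(v',v-\omega v)$ is odd, selfadjoint and $H$-invariant, and $b^{2}=1-\omega$.

We embed $\cH_{n}:=\mathfrak h^{\otimes n}$ into $\cH_{n+1}$ by $v\mapsto v\otimes\Omega$ and let $\cH$ be the Hilbert space completion of the union. It carries the product grading $\gamma$ and the diagonal $H$-action. We write $b_{i}$ for $b$ acting in the $i$th factor, preceded by the grading operators in the earlier factors. The $b_{i}$ anticommute and $b_{i}^{2}=1-\omega_{i}$.

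We decompose $\cH_{n}=\bigoplus_{x}\cH_{n}(x)$ over the words in the first $n$ places. The $i$th factor of $\cH_{n}(x)$ is $\C\delta_{h}$ if $x$ has the letter $h$ at place $i$, and $\ell^{2}_{0}(H)$ if the place is blank. This decomposition is equivariant. The grading has width $0$, while the $b_{i}$ and the embeddings $\cH_{n}\to\cH_{n+1}$ have width $\le1$. We put
$$\cH_{n}^{\mathrm{long}}:=\bigoplus_{|x|\ge n/2}\cH_{n}(x)\ .$$

Set $B_{1}:=b_{1}$ on $\cH_{1}$. For $n\ge2$ and $t$ in $(n-1,n]$ define $B_{t}:=\sum_{i=1}^{n}\alpha_{i}(t)b_{i}$ on $\cH_{n}$, where $\alpha(t)$ moves linearly
$$\text{from}\quad\big((n-1)^{-1/2},\dots,(n-1)^{-1/2},1\big)\quad\text{to}\quad\big(n^{-1/2},\dots,n^{-1/2}\big)\ .$$
Then $B_{t}^{2}=\sum_{i}\alpha_{i}(t)^{2}(1-\omega_{i})\le2$. Let
$$\kappa(\lambda):=\max(-1,\min(1,2\lambda))\ ,\qquad g(\lambda):=\tfrac12(1+e^{i\pi\kappa(\lambda)})\ .$$
So $g(0)=1$, and $g(\lambda)=0$ for $|\lambda|\ge1/2$. We define $K_{t}:=\gamma g(B_{t})$, extended by zero to $\cH$, and $Q:=(1-\gamma)/2$.
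\end{constr}

\begin{lem}\label{path}
\mbox{}
\begin{enumerate}
\item $Q_{t}:=Q+K_{t}$ is a norm-continuous path of invariant projections, and $K_{1}$ is the projection $p$ onto the invariant line $\C\Omega$ in $\cH_{1}$.
\item If $n=\lceil t\rceil$, then $K_{t}$ is supported on $\cH^{\mathrm{long}}_{n}$.
\item For every $\delta>0$ there is $k$ such that each $K_{t}$ is within $\delta$ of an invariant operator of width $\le k$ on $\cH^{\mathrm{long}}_{\lceil t\rceil}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\kappa$ and $B_{t}$ are odd, $\gamma e^{i\pi\kappa(B_{t})}$ is a selfadjoint unitary. On $\cH_{n}$ we have $Q_{t}=\frac12(1+\gamma e^{i\pi\kappa(B_{t})})$, and on its complement $Q_{t}=Q$. So $Q_{t}$ is a projection. Continuity must only be checked as $t$ decreases to $n-1$. The limit of $B_{t}$ is $B_{n-1}+b_{n}$, which commutes with $\omega_{n}$. On the image $\cH_{n-1}$ of $\omega_{n}$ it is $B_{n-1}$. On the kernel its square is at least $1$, so that $g$ of it vanishes there. Hence $K_{t}\to K_{n-1}$. The formula for $K_{1}$ follows from $g(\pm1)=0$.

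The projection $\pi_{i}$ onto the words with blank $i$th place commutes with $B_{t}^{2}$ and satisfies $\pi_{i}\le1-\omega_{i}$. Since $\alpha_{i}^{2}\ge1/n$, we get $B_{t}^{2}\ge n^{-1}\sum_{i}\pi_{i}$. Thus the complement of $\cH_{n}^{\mathrm{long}}$ in $\cH_{n}$ is invariant under $B_{t}^{2}$, and $B_{t}^{2}\ge1/2$ on it. So $g(B_{t})$ and its adjoint vanish there.

For the last assertion we approximate $g$ uniformly on $[-2,2]$ by a polynomial of degree $k$, insert $B_{t}$, and compress to $\cH_{n}^{\mathrm{long}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose a non-decreasing sequence $(t_{m})_{m\in\Z}$ with $t_{m}=1$ for $m\le0$ and $t_{m}\to\infty$, such that $t_{m+1}-t_{m}\le1$ and $\|Q_{t_{m+1}}-Q_{t_{m}}\|\le1/4$. On $\cK:=\bigoplus_{m\in\Z}\cH$ we consider the shift $(Sv)_{m}:=v_{m-1}$, the operator $K:=\bigoplus_{m}K_{t_{m}}$, and the projection $Q_{\bullet}:=Q+K$.

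Since $\|[Q_{\bullet},S]\|\le1/4$, the operator $F:=Q_{\bullet}S+1-Q_{\bullet}$ satisfies $\|F^{*}F-1\|\le1/2$ and $\|FF^{*}-1\|\le1/2$. So it is invertible. The operator $F_{0}:=QS+1-Q$ is unitary. Hence
\begin{equation}\label{W}
W:=FF_{0}^{*}=1+K\big(Q(1-S^{*})+(1-Q)(S-1)\big)
\end{equation}
is invertible.

For $m\le0$ we have $K_{t_{m}}=p$ and $pQ=0$, so that $(Wv)_{m}=(1-p)v_{m}+pv_{m-1}$. It follows that $W$ preserves $\cK_{+}:=\bigoplus_{m\ge0}\cH$. The induced operator on $\cK/\cK_{+}$ is surjective, and its kernel is the line $\C\Omega$ at $m=-1$. By the snake lemma, $W$ is injective on $\cK_{+}$ and its cokernel there is the trivial one-dimensional representation of $H$. By Lemma \ref{path}, the operator $W-1$ maps $\cK_{+}$ into
$$M:=\bigoplus_{m\ge0}\cH^{\mathrm{long}}_{\lceil t_{m}\rceil}\ .$$
So $W$ acts as the identity on $\cK_{+}/M$, and the restriction $W_{M}$ of $W$ to $M$ has the same kernel and cokernel.

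We make $M$ into a locally finite equivariant object on $\cO(X)$ by placing the summand indexed by $m$ and $x$ at the point $(\sqrt m,x)$. By \eqref{W} and Lemma \ref{path}, $W_{M}$ is a norm limit of invariant operators which have finite width and change $m$ by at most $1$. Such operators are controlled on the cone. Indeed, $\sqrt{m+1}-\sqrt m\to0$, and the words occurring at level $m$ have size at least $t_{m}/2\to\infty$, so that any fixed width eventually lies in every $U_{\eps}$. Hence $W_{M}$ belongs to the algebra $A$ of endomorphisms of $M$ in $\bV^{H}(\cO(X))$.

The ideal $I$ consists of the invariant compact operators on $M$. Since $W_{M}$ is Fredholm, its class in $A/I$ is invertible. It defines $v$ in $\pi_{1}\KX^{H}(\cO^{\infty}(X))$ with $\dc v=-[\mathrm{coker}\,W_{M}]$. On invariant finite rank operators the $H$-trace is $|H|^{-1}$ times the ordinary trace. Thus $\tau^{K,H}_{X}(\dc v)=-1/|H|$.

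Let $u$ be the class whose transfer is $-v$. As seen in the proof of Proposition \ref{bound}, the inverse of the transfer is the restriction to $H$-invariant vectors. The restriction of $W_{M}$ to these vectors has index $-1$. Hence $\tau^{K}_{Y}(\dc u)=1$. This proves the theorem for $G=H$.

For general $G$ we take $G\times_{H}X\to Y$. The uniform and the coarse structure are generated by the $G$-saturations of the entourages of $X$, and the bornology is generated by the translates of $X$. This is a cobounded uniform $G$-covering with the same cocycle as before. The inclusion $C^{*}_{r}(H)\to C^{*}_{r}(G)$ is isometric and trace-preserving. So neither Proposition \ref{bound} nor the numbers \eqref{values} change.
\end{proof}

\begin{rem}
The space $Y$ has asymptotic dimension zero and a countably generated uniform structure, and condition (c) of the introduction holds. The failure is not caused by the particular definition of the transfer. The right side of \eqref{main} takes values in $\Z$, while $\tau^{K,G}_{X}\circ\dc$ takes the value $1/|H|$. So no surjective map in place of the transfer can satisfy \eqref{main}.
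\end{rem}

\section{The transfer for coverings of bounded geometry}\label{s6}

In this section we decide when the transfer exists and when it is an equivalence. Let $(f:X\to Y,\cZ)$ be a branched coarse $G$-covering. We assume that $Y$ has the minimal bornology, that $\sup_{y}|V[y]|<\infty$ for every coarse entourage $V$, and that $\cZ$ is an increasing sequence $(Z_{j})_{j\in\N}$ with union $Y$.

For a unitary representation $\sigma$ of $G$ on $L_{\sigma}$ let $C^{*}_{\sigma}(G)$ be the $C^{*}$-algebra generated by $\sigma(G)$. We define $a^{\sigma}$ by \eqref{lift} with $\sigma$ in place of $\rho$. Thus $a^{\rho}=\tilde a$, and $a^{\mathbf 1}=a$ for the trivial representation $\mathbf 1$.

\begin{ddd}
We write $\sigma'\prec_{f}\sigma$ if for every coarse entourage $V$ and $\eps>0$ there are $Z$ in $\cZ$, a unital representation $\pi$ of $C^{*}_{\sigma}(G)$, and isometries $T_{y}:L_{\sigma'}\to L_{\pi}$ for $y$ in $Z^{c}$, such that
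$$\|\pi(c(y',y))T_{y}-T_{y'}\sigma'(c(y',y))\|\le\eps\qquad\text{for all $(y',y)$ in $V\cap(Z^{c}\times Z^{c})$.}$$
\end{ddd}

So $\rho\prec_{f}\mathbf 1$ says that the spaces $\ell^{2}(f^{-1}(y))$ embed isometrically into one Hilbert space in such a way that the embeddings almost commute with the parallel transport.

\begin{theorem}\label{criterion}
The following assertions are equivalent:
\begin{enumerate}
\item The transfer exists for $\bC=\Hilb$.
\item The transfer exists for every $\bC$.
\item $\rho\prec_{f}\mathbf 1$.
\end{enumerate}
If they hold, then the transfer is an equivalence for $\Hilb$, or equivalently for every $\bC$, if and only if $\mathbf 1\prec_{f}\rho$.
\end{theorem}
\begin{proof}
Assume $\sigma'\prec_{f}\sigma$. Let $V$ be symmetric and $N:=\sup_{y}|V[y]|$. We choose the data for $\eps=1/N$ and set $T:=\bigoplus_{y}T_{y}$. Let $a$ be a $V$-controlled endomorphism of a finite object supported on $Z^{c}$. The matrix $a^{\pi}T-Ta^{\sigma'}$ has at most $N$ non-zero entries in each row and column. Each of them has norm at most $\eps\|a_{y',y}\|\le\eps\|a^{\sigma}\|$. Hence
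$$\|a^{\sigma'}\|\le\|a^{\pi}\|+\|a^{\sigma}\|\le2\|a^{\sigma}\|\ .$$
Since $f$ lifts finite sets, Lemma \ref{extend} gives the sufficiency of both conditions.

For the necessity we take $\bC=\Hilb$. Let $(\sigma,\sigma')=(\mathbf 1,\rho)$ if the transfer exists, and $(\sigma,\sigma')=(\rho,\mathbf 1)$ if it is an equivalence. Fix $\eps$ in $(0,1)$ and a symmetric $V$ containing the diagonal. We claim that for some $Z$ in $\cZ$
\begin{equation}\label{cb}
\|a^{\sigma'}\|\le(1+\eps)\|a^{\sigma}\|
\end{equation}
for all $V$-controlled endomorphisms of finite objects supported on $Z^{c}$. Otherwise we find counterexamples $a_{j}$ supported on $Z_{j}^{c}$ with $\|a_{j}^{\sigma}\|=1$. Their direct sum $a$ is a bounded $V$-controlled endomorphism of a locally finite object. In the quotient categories $a^{\sigma}$ has norm at most $1$ and $a^{\sigma'}$ has norm at least $1+\eps$. This is impossible, since functors of $C^{*}$-categories are contractive and equivalences are isometric.

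Let $F\subseteq Z^{c}$ be finite. By \eqref{cb}, the map $a^{\sigma}\mapsto a^{\sigma'}$ on $V$-controlled scalar $F\times F$-matrices is a map of completely bounded norm at most $1+\eps$, defined on a subspace of $M_{F}(\C)\otimes C^{*}_{\sigma}(G)$. By the extension and factorization theorems for completely bounded maps \cite[Thms.~8.2, 8.4]{Pa} it has the form $b\mapsto S^{*}(\mathrm{id}\otimes\pi)(b)T$. Here $\pi$ is a unital representation of $C^{*}_{\sigma}(G)$ and $\|S\|,\|T\|\le\sqrt{1+\eps}$. Let $S_{y}$ and $T_{y}$ be the diagonal blocks of $S$ and $T$. Evaluating on matrix units gives
$$S_{y'}^{*}\pi(c(y',y))T_{y}=\sigma'(c(y',y))\qquad\text{for $(y',y)$ in $V\cap(F\times F)$.}$$

If two operators $\alpha,\beta$ of norm at most $\sqrt{1+\eps}$ satisfy $\alpha^{*}\beta=1$, then $\|\alpha-\beta\|^{2}\le2\eps$. Hence $\pi(c(y',y))T_{y}$ is within $\sqrt{2\eps}$ of $S_{y'}\sigma'(c(y',y))$. For $y'=y$ we obtain $\|S_{y}-T_{y}\|\le\sqrt{2\eps}$ and $(1+\eps)^{-1}\le T_{y}^{*}T_{y}\le1+\eps$. So the polar parts of the $T_{y}$ are isometries which satisfy the required inequality on $F$ with error at most $2\sqrt{2\eps}+2\eps$. An ultraproduct over the directed set of all $F$ gives such isometries on all of $Z^{c}$. Thus $\sigma'\prec_{f}\sigma$.
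\end{proof}

We finally consider the covering used for Higson's counterexample in \cite[Sec.~12]{Bu}. Let $G$ be finitely generated, and let $(G_{n})_{n\in\N}$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. We have $X=G\times\bigsqcup_{n}G/G_{n}$ and $Y=G\backslash X$. The big family consists of the finite unions of the components $Y_{n}$, and the parallel transport is given by $(g,z)\mapsto(gk,z)$.

By \cite[Thm.~5.1.6]{BO}, $G$ is exact if and only if for every finite symmetric set $F$ containing $e$ and every $\eps>0$ there is a positive definite kernel which is $\eps$-close to $1$ on the pairs $(g,gk)$ with $k$ in $F$, and vanishes at $(g,g')$ unless $g^{-1}g'$ lies in a fixed finite set. Equivalently, there are a finite set $E$ and unit vectors $\xi(g)$ in $\ell^{2}(gE)$ with $\|\xi(g)-\xi(gk)\|\le\eps$ for $k$ in $F$.

\begin{kor}
For this covering the transfer exists if and only if $G$ is exact. It is an equivalence if and only if $G$ is amenable.
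\end{kor}
\begin{proof}
If $G$ is exact, then we define $T_{y}$ on $\ell^{2}(f^{-1}(y))$ by $\delta_{(g,z)}\mapsto\xi(g)\otimes\delta_{z}$. For $y$ in $Y_{n}$ with $n$ large, the sets $gFE\times\{z\}$ belonging to different points of the fibre are disjoint. So $T_{y}$ is an isometry, and the differences $(\xi(g)-\xi(gk))\otimes\delta_{z}$ are pairwise orthogonal. This shows $\rho\prec_{f}\mathbf 1$.

Conversely assume $\rho\prec_{f}\mathbf 1$. Given $F$ and $\eps$, take the corresponding isometries and a large $n$. Let $\xi(g)$ be the image of $\delta_{(g,G_{n})}$. Then $\|\xi(g)-\xi(gk)\|\le\eps$ for $k$ in $F$, and $\xi$ is orthonormal on every coset of $G_{n}$. Bessel's inequality gives
$$\sum_{g'}|\langle\xi(g),\xi(g')\rangle|^{2}\le N:=[G:G_{n}]\ .$$
The kernel $\kappa(g,g'):=|\langle\xi(g),\xi(g')\rangle|^{4}$ is positive definite and is $2\eps^{2}$-close to $1$ on the pairs $(g,gk)$. By the Schur test it is a bounded operator on $\ell^{2}(G)$. Deleting the entries with $|\langle\xi(g),\xi(g')\rangle|<\eta$ changes it by at most $N\eta^{2}$ in norm, and leaves at most $N/\eta^{2}$ entries in each row and column. Hence $\kappa$ lies in the closure of the $*$-algebra of bounded matrices with boundedly many non-zero entries per row and column, and so does $\kappa^{1/2}$. We can therefore find a matrix $m$ with $\|m^{*}m-\kappa\|\le\eps$ and with at most $L$ non-zero entries in each row, for some $L$.

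Split every row of $m$ into several rows, one for each component of its support under the steps $g\mapsto gk$ with $k$ in $F$. Call the result $m'$. The positive definite kernel $m'^{*}m'$ agrees with $m^{*}m$ on the pairs $(g,gk)$, and it vanishes at $(g,g')$ unless $g^{-1}g'\in F^{L}$. So $G$ is exact.

If $G$ is amenable, then it is exact and $\mathbf 1$ is a representation of $C^{*}_{r}(G)$. Hence also $\mathbf 1\prec_{f}\rho$. Conversely, assume that the transfer is an equivalence. The Markov operator of a finite symmetric generating set has norm $1$ on every $\ell^{2}(Y_{n})$, and thus in $\bV(Y,\cZ)$. Its lift is a multiple of the Markov operator on $\ell^{2}(G)$, which must therefore have norm $1$. By Kesten's criterion \cite{Ke}, $G$ is amenable.
\end{proof}

\end{document}
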